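# Isoparametric functions and prescribed scalar curvature

Claude

*Autonomous unpublished manuscript*

**Abstract.** Qian and Tang proved that a Morse–Bott function with two critical components, both of codimension at least two, is isoparametric for some metric. We show that in dimension at least four the scalar curvature of this metric can be prescribed as well. It can be any function which is negative somewhere and is radial near the focal components of dimension at most one. In particular, it can be constant. On simply connected manifolds of dimension at least seven, with focal codimensions at least three, the $\alpha$-invariant is the only obstruction to making it a positive constant. Applications to exotic spheres are given.

## 1. Introduction

A non-constant smooth function $f$ on a Riemannian manifold is *isoparametric* when $|\nabla f|^2$ is a smooth function of $f$ and $\Delta f$ is a continuous function of $f$. By Wang [Wa], its regular level sets are tubes of constant mean curvature around its critical set, the *focal set*.

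Throughout, $N$ is a closed connected $n$-manifold. We fix a Morse–Bott function $f$ on $N$ with critical set $C(f)=M_+\sqcup M_-$, where $M_\pm$ are connected and of codimension at least two. A metric is *adapted* if it makes $f$ isoparametric and $M_\pm$ totally geodesic. The main theorem of Qian and Tang [QT] says that adapted metrics exist. Li and Yang [LY] later showed that, on compact manifolds, transnormal and isoparametric functions impose the same topological constraints.

These existence theorems leave the ambient curvature uncontrolled. The scalar curvature $R$ need not even be constant on the level sets [He], although this is what reduces the Yamabe equation to an ordinary differential equation [He, BJP]. Scalar curvature has been prescribed for group actions [CdS] and, assuming it basic to begin with, for orbit-like foliations [AC]. Tang, Xie and Yan [TXY] obtained positive scalar curvature on certain doubles built from isoparametric foliations of round spheres. We treat arbitrary $f$, with no symmetry.

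Call $K\in C^\infty(N)$ *admissible* if it is a function of $f$ near each focal component of dimension $0$ or $1$. Constants are admissible, and if $\dim M_\pm\ge2$ every function is. Our main result carries the theorem of Kazdan and Warner [KW] over to adapted metrics.

**Theorem 1.1.** *Let $n\ge4$. Every admissible function which is negative somewhere is the scalar curvature of an adapted metric. In particular, there is a metric of constant scalar curvature $-1$ for which $f$ is isoparametric and $M_\pm$ are totally geodesic. If some adapted metric has positive scalar curvature, then every admissible function is the scalar curvature of an adapted metric.*

It follows from a deformation theorem.

**Theorem 1.2.** *Let $n\ge4$, let $g_0$ be adapted, and let $K<R(g_0)$ be admissible. Then there are adapted metrics $g$ with $R(g)=K$ arbitrarily $C^0$-close to $g_0$.*

Next we turn to the positive case. We abbreviate positive scalar curvature to *psc*.

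**Theorem 1.3.** *Suppose that $N$ is simply connected, $n\ge7$, and $M_\pm$ have codimension at least three. The following are equivalent.*

1. *$N$ is not spin, or $N$ is spin and $\alpha(N)=0$.*
2. *$N$ carries a psc metric.*
3. *$N$ carries an adapted metric of constant scalar curvature $1$.*
4. *Every admissible function is the scalar curvature of an adapted metric.*

*Consequently, an admissible $K\not\equiv0$ is the scalar curvature of an adapted metric if and only if it is the scalar curvature of some metric.*

**Corollary 1.1.** *Every homotopy sphere $\Sigma^n$, $n\ge5$, has a metric of scalar curvature $-1$ with an isoparametric function whose focal set is two points. Scalar curvature $+1$ is possible if and only if $\alpha(\Sigma)=0$.*

**Remark 1.1.** Without the isoparametric constraint, an approximate form of Theorem 1.2 is due to Lohkamp [Lo]. It was reproved by convex integration in [ART], and exact forms appear in [Wan, Ex]. The usual conformal correction is not available here, since it destroys the constraint. We combine Nash's spirals [Na] with a weighted variational method in the manner of Corvino [Co]. The key point is that the constrained linearization, composed with its adjoint, is modelled on $\Delta^2-\partial_t^2$ away from umbilic points. Theorem 1.3 uses Frenck's bordism invariance theorem [Fr], and Ebert and Wiemeler's idea [EW] of splitting bordism generators.

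Section 2 prepares the metric near the focal set. Theorems 1.2 and 1.1 are proved in Section 3, and Theorem 1.3 in Section 4. Section 5 contains applications and the cases left open.

## 2. A construction near the focal set

Put $m=n-1\ge3$. For an adapted metric $g$, normal geodesics identify $N\setminus C(f)$ with $M\times(0,\ell)$, where $M$ is connected and $g=dt^2+g_t$. A dot denotes $\partial_t$. On the level sets, $\nabla$, $\Delta$, $\operatorname{div}$ and $\operatorname{Ric}$ refer to $g_t$. Symmetric tensors are regarded as endomorphisms, and $T^0$ is the trace-free part of $T$. Let
$$A=\tfrac12g_t^{-1}\dot g_t,\qquad H=\operatorname{tr}A,\qquad S=A^0 .$$
The Gauss and Riccati equations give
$$R(g)=R(g_t)-|S|^2-\tfrac{m+1}{m}H^2-2\dot H. \tag{2.1}$$
Since $H$ depends only on $t$, the normalized volume measure $dv$ of $g_t$ is independent of $t$.

Conversely, $f$ is isoparametric whenever its level sets are tubes of constant mean curvature. Indeed, near a focal component $f$ is then a smooth function of the squared distance, with non-zero derivative. So being adapted depends only on the level sets.

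Call a smooth $g$-symmetric endomorphism field $h$ *allowed* if it annihilates the gradient of $f$, its trace is constant on the level sets, and its $1$-jet vanishes on $C(f)$. Then $ge^h:=g(e^h\cdot,\cdot)$ is again adapted.

Let $B$ be a focal component, of dimension $b$ and codimension $k$, and let $r$ be the distance to $B$. Identify a neighbourhood of $B$ with a normal disc bundle by the exponential map. Let $g_c$ be the connection metric with flat fibres given by $g|_B$ and the normal connection. Since $B$ is totally geodesic, $g-g_c=O(r^2)$. The two metrics have the same tubes and the same unit normal, and the tubes have constant mean curvature in both. Hence $g=g_ce^h$ with $h$ allowed.

**Lemma 2.1.** *Suppose $R(g)>K$. Let $g_1=g_ce^{h_1}$ be a germ along $B$, with $h_1$ allowed and $R(g_1)>K$ on $B$. Then there is an adapted metric with $R>K$, arbitrarily $C^0$-close to $g$, which equals $g_1$ near $B$ and equals $g$ outside a small neighbourhood of $B$.*

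*Proof.* Write $g_1=ge^h$. Take a logarithmic cutoff $\chi(r)$ with small support and $|r\chi'|+|r^2\chi''|\le\delta$. Scalar curvature is affine in the second derivatives of the metric, and $h=O(r^2)$. Therefore
$$R(ge^{\chi h})=(1-\chi)R(g)+\chi R(g_1)+O(\delta+r).\qquad\square$$

We shall also rescale the tubes. For $g_z=dr^2+e^{-2z(r)}g_r$, formula (2.1) gives
$$R(g_z)-R(g)=(e^{2z}-1)R(g_r)+2(m+1)Hz'-m(m+1)z'^2+2mz''.$$
Here $H=(k-1)/r+O(r)$ and $R(g_r)=(k-1)(k-2)/r^2+O(1)$. Suppose $z$ is convex, $z(0)=z'(0)=0$ and $z'\le1$. Then $0\le z\le rz'$, so for small $r$
$$R(g_z)\ge R(g)+2mz''. \tag{2.2}$$
For $z=cr^2$ this is an allowed change of $g$.

Given an interval $I\subset(0,\ell)$, we also write $r$ for a smooth function on $I$ with $0<r\le\min(1,\operatorname{dist}(\cdot,\partial I))$ which equals the distance near the ends. A tensor on $M\times I$ is *moderate* if each of its derivatives, in fixed charts of $M$, is $O(r^{-C})$ for some $C$. It is *flat* if each derivative is $O(r^C)$ for every $C$.

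A *weight* is a positive smooth function $\omega$ on $I$ such that, at each end, $\kappa=r\partial_r\log\omega$ tends to $\infty$ and $(r\partial_r)^j\kappa$ is bounded for all $j\ge1$. Put $\nu=\dot\omega/\omega$. Then $\omega$ is flat, $\nu$ is moderate, and $\dot\nu=o(\nu^2)$ at the ends.

For every flat function $F$ there is a weight such that all derivatives of $F$ are $O(\omega^5)$. To see this, choose $r_j\downarrow0$ so that the derivatives of order at most $j$ are bounded by $r^{5j}$ for $r\le r_j$. Then let $\kappa$ grow so slowly that $\kappa\le j$ for $r\ge r_{j+1}$.

**Proposition 2.1.** *Let $g_0$ and $K$ be as in Theorem 1.2. There are an adapted metric $\bar g$, arbitrarily $C^0$-close to $g_0$, an open interval $I$ and a weight $\omega$ with the following properties. Put $\Omega=M\times I$.*

1. *$R(\bar g)=K$ outside $\Omega$. On $\Omega$ we have $R(\bar g)=K+a^2$, where $a>0$ and both $a/\omega^2$ and $\omega^2/a$ are moderate.*
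2. *On $\Omega$ the tensor $S$ has no zeros, and there are orthonormal trace-free symmetric fields $e_1,e_2$ orthogonal to $S$. The tensors $\bar g_t^{\pm1}$, $|S|^{-1}$, $e_1$, $e_2$ are moderate.*
3. *With $S$ taken in the direction $\partial_r$, each end of $\Omega$ has one of two types.*

   *(A) $S=\varrho^{-1}(1+o(1))\Pi^0$, where $\Pi$ is an orthogonal projection of rank $j$, $1\le j\le m-2$, and $\varrho$ is either $r$ or a positive constant. Moreover $|A|+|\nabla\Pi|=O(\varrho^{-1})$ and $|\operatorname{Ric}|+|\nabla S|+|\dot S|=O(\varrho^{-2})$.*

   *(B) $M=S^m$, $r^{-2}\bar g_r=g_{S^m}+O(r^2)$ and $S=rE+O(r^3)$, smoothly up to $r=0$. Here $E$ is a nowhere vanishing, trace-free, divergence-free tensor on the unit sphere.*

*Proof.* We treat each focal component separately. In Cases 1 and 2, $\Pi$ is the projection onto the tangent spaces of the normal spheres.

**Case 1: $b\ge2$.** Consider $g_ce^h$, where $h=\frac mb\,u\,r^2\Pi^0$ and $u$ is smooth. This $h$ is smooth and trace-free. In fibre coordinates $x$ its vertical part is $u(r^2\delta_{ij}-x_ix_j)$. Add to $u$ a fibrewise homogeneous polynomial $u_d$ of degree $d$. Up to $O(r^{d+1})$, the scalar curvature changes by
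$$\partial_i\partial_j\big(u_d(r^2\delta_{ij}-x_ix_j)\big)=\Delta_{S^{k-1}}u_d-(k-1)(d+k)u_d .$$
This operator is invertible on homogeneous polynomials of degree $d$. Induction and Borel's lemma give a germ $g_*$ for which $F=R(g_*)-K$ is flat along $B$.

Choose $\omega$ so that all derivatives of $F$ are $O(\omega^5)$. By (2.2) and Lemma 2.1 we may glue in $(g_*)_z$ with $z=r^2/2$. Choose $r_1$ so small that on $0<r\le2r_1$ the metric equals this germ, (2.2) applies, and $|F|<\omega^4<1$.

Let $z_0''=\omega^4$ with $z_0(0)=z_0'(0)=0$. Since $r^2/2-z_0$ is strictly convex, there is a smooth convex $z_1$ which vanishes near $0$ and equals $r^2/2-z_0$ for $r\ge r_1$. Replace $z$ by $z_0+z_1$. Now (2.2) gives $R-K\ge\omega^4$ on $0<r\le 2r_1$. The formula preceding (2.2) shows that $(R-K)/\omega^4$ is moderate. This proves (1) at this end.

We have $S=(r^{-1}+O(r))\Pi^0$, and the tubes rescaled by $1/r$ converge locally smoothly to $S^{k-1}\times\mathbb R^b$. So the end has type (A), with $\varrho=r$ and $j=m-b$.

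**Case 2: $b=0$.** For an algebraic Weyl tensor $W$ on $\mathbb R^n$, the tensor $E=W(\cdot,x,\cdot,x)$ on $S^m$ is trace-free and divergence-free. For fixed $x$, the map $W\mapsto E(x)$ is non-zero and $O(m)$-equivariant. It is therefore onto the trace-free symmetric tensors on $x^\perp$. These have dimension $m(m+1)/2-1>m$, so by Sard's theorem we can choose $W$ with $E$ nowhere zero.

Start with the Euclidean metric changed by $h=r^2E$. We correct $R-K$ degree by degree, keeping the symmetry $x\mapsto-x$. Since $K$ is radial, the leading error is a sum of terms $r^dY$, with $d$ even and $Y$ a spherical harmonic of even degree $l\le d$.

If $l=0$, adding $r^{d+2}\Pi$ to $h$ changes $R$ at leading order by $-m(d+3)(d+n)r^d$. If $l\ge2$, adding $r^{d+2}(\nabla^2_{S^m}Y)^0$ changes it by
$$\tfrac{m-1}{m}\lambda(\lambda-m)\,r^dY,\qquad \lambda=l(l+m-1)>m.$$
Both corrections are allowed polynomial fields. Indeed $r^2\Pi$ and $\tilde Y=r^lY$ are polynomial, and the second correction is a linear combination of
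$$r^{d-l}(r^2\Pi)\,D^2\tilde Y\,(r^2\Pi)\qquad\text{and}\qquad r^{d-l}\,\tilde Y\,r^2\Pi .$$
So again we obtain a germ $g_*$ with $R(g_*)-K$ flat, and we continue as in Case 1. For $d=0$ only $l=0$ occurs, so the end has type (B).

**Case 3: $b=1$.** In this case write $s$ for the distance to $B$. The normal connection is flat, so we may use metrics
$$ds^2+\alpha(s)^2dy^2+\beta(s)^2g_{S^{m-1}}.$$
If $\beta=s$, then $R=-2\alpha^{-1}\Delta_{\mathbb R^m}\alpha$. For a smooth radial function $\sigma$, the equation $R=K+\sigma$ is thus linear. Let $\alpha_\sigma$ be its smooth radial solution with $\alpha_\sigma(0)=1$. By Lemma 2.1 we may assume that the metric is given by $\alpha_1$ for $s\le3s_1$.

Take $s_*\ll s_1$ and put $r=s-s_*$. Choose $0\le\sigma\le1$ which vanishes exactly for $s\le s_*$, equals $\omega^4$ for small $r>0$, and equals $1$ for $s\ge2s_*$. Here $\omega=\exp(-\log^2r)$. As $s_*\to0$, the solution $\alpha_\sigma$ tends to $\alpha_1$ uniformly on $[0,2s_1]$ and smoothly on $[s_1,2s_1]$. Fix a small $s_*$.

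Put $X=\log(\alpha/\beta)$ and $Y=\log(\alpha\beta^{m-1})$. Let $\Pi$ be the projection onto $\partial_y$. Then $S=X'\Pi^0$ and $H=Y'$. By (2.1), the equation $R=K+\sigma$ has the form
$$Y''=\Phi(s,X,X',Y,Y').$$
Replace $X$ by $X+\delta\zeta(r/\delta)$, where $\zeta$ has compact support and $\zeta'(0)>-X'(s_*)$. Solve for $Y$ again, keeping it unchanged to the left of the perturbation.

The derivative $X'$ changes by a bounded amount on an interval of length $O(\delta)$. As $\delta\to0$, the new solution therefore tends to the old one uniformly, and smoothly on $[s_1,2s_1]$. On that interval we cut off to the metric given by $\alpha_1$, keeping $R>K$. Let $I$ end at $s_*$. Since now $X'(s_*)>0$, this end has type (A), with $j=1$ and $\varrho$ constant.

**The interior.** Near the ends we have $S\ne0$. The bundle $\mathcal S$ of trace-free symmetric tensors on the level sets has rank $m(m+1)/2-1>m+1$. By jet transversality, a small compactly supported trace-free change of the metric removes all zeros of $S$.

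If $m\ge4$, the bundle $S^\perp\subset\mathcal S$ has rank at least $m+2$. Since $\Omega\simeq M$, it has two orthonormal sections. If $m=3$, the splitting principle and Wu's formula give
$$w_1(\mathcal S)=0,\qquad w_2(\mathcal S)=w_1(M)^2+w_2(M)=0,$$
so $S^\perp$ is trivial. After a moderate rescaling of tangent vectors, the bundle metric and $S/|S|$ extend smoothly to $M\times\bar I$. Choosing $e_1,e_2$ there makes them moderate. $\square$

## 3. Prescribing the scalar curvature

From now on we use only trace-free changes on $\Omega$, which leave $H$ and $dv$ fixed. Integrals and $L^2$ norms are taken with respect to $dv\,dt$. By (2.1),
$$R(ge^h)=R(g)+Lh+Q(h),\qquad Lh=\operatorname{div}\operatorname{div}h-\langle\operatorname{Ric},h\rangle-\langle S,\dot h\rangle.$$
Here $Q$ is a smooth function of $(h,\nabla h,\nabla^2h,\dot h)$ which vanishes to second order at $0$. The weighted adjoint $\mathcal D=\omega L^*\omega^{-1}$ is
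$$\mathcal D\psi=(\nabla^2\psi-\psi\operatorname{Ric})^0+\psi\dot S+(\dot\psi-\nu\psi)S. \tag{3.1}$$
For symmetric $Z$ and compactly supported $\psi$, integration by parts gives
$$2\int\dot\psi\,\langle\nabla^2\psi,Z\rangle=\int\langle(\dot Z-2ZA)\nabla\psi,\nabla\psi\rangle-2\int\dot\psi\,\langle\operatorname{div}Z,\nabla\psi\rangle. \tag{3.2}$$
Write $[\psi]=|\psi|+|\nabla\psi|+|\nabla^2\psi|+|\dot\psi|$. The proof of Theorem 1.2 needs three lemmas. In them, undecorated quantities belong to $\bar g$.

**Lemma 3.1.** *There are $r_0,p,C>0$ such that $\|r^p[\psi]\|\le C\|\mathcal D\psi\|$ for all $\psi\in C_c^\infty(\Omega\cap\{r<r_0\})$.*

*Proof.* The operator is unchanged when $t$ is reversed, so take $t=r$. Below, $o(1)$ refers to $r_0\to0$.

*Type (A).* Put $\mu=\nu/\varrho$, so that $\mu\varrho^2\to\infty$. Then
$$\mathcal D\psi=U+\dot\psi S,\qquad U=(\nabla^2\psi)^0-\mu\psi\,\Pi^0+o(\mu)\psi .$$
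On a single level set let $X=\|\Delta\psi\|$ and $Y=\mu\|\psi\|$. Thus $\mu\|\nabla\psi\|^2\le XY$. We use Bochner's formula, one integration by parts, and the relations $\Pi^0\ge-j/m$ and $|\Pi^0|^2=j(m-j)/m$. They give, on this level set,
$$\|U\|^2\ge\tfrac{m-1}{m}X^2-\tfrac{2j}{m}XY+\tfrac{j(m-j)}{m}Y^2-o(1)(X^2+Y^2).$$
The quadratic form is positive definite, because $j<(m-1)(m-j)$. Hence $\|U\|^2+\|\dot\psi S\|^2\ge c\,\mathcal E$, where
$$\mathcal E=\int\big(|\nabla^2\psi|^2+\mu|\nabla\psi|^2+\mu^2\psi^2+\varrho^{-2}\dot\psi^2\big).$$

It remains to bound the cross term $2\int\dot\psi\langle U,S\rangle$. By (3.2), the Hessian contributes at most $C\int\varrho^{-2}(|\nabla\psi|^2+|\dot\psi||\nabla\psi|)$. The term $-\nu\psi S$ contributes
$$\int\partial_t(\nu|S|^2)\,\psi^2=\int o(\mu^2)\psi^2 .$$
The other terms contribute at most $C\int\varrho^{-3}|\psi\dot\psi|$. Each contribution is $o(1)\mathcal E$, so $\|\mathcal D\psi\|^2\ge c\,\mathcal E/2$.

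*Type (B).* In this paragraph we use the unit sphere metric and the measure $dv\,dr/r$. Let $P\psi=(\nabla_{S^m}^2\psi)^0$ and $\chi=r\dot\psi-\kappa\psi$. Then
$$r^2\mathcal D\psi=P\psi+r^2\chi E+O(r^2)\big(|\psi|+|\nabla\psi|+|\nabla^2\psi|\big)+O(r^4)|\chi|. \tag{3.3}$$
Since $E$ is divergence-free, the form $\mathfrak b(\psi,\chi)=\int_{S^m}\chi\langle P\psi,E\rangle$ is symmetric. So it vanishes when either argument lies in $\ker P$. On $S^m$, the norm $\|P\psi\|$ controls the $H^2$ norm modulo the finite-dimensional space $\ker P$. Thus $|\mathfrak b(\psi,\psi)|\le C\|P\psi\|^2_{S^m}$, and
$$2\int r^2\,\mathfrak b(\psi,\chi)\frac{dr}r=-\int(2+2\kappa)\,r^2\,\mathfrak b(\psi,\psi)\frac{dr}r=o(1)\|P\psi\|^2 .$$
Here we used $\kappa=O(|\log r|)$. As $E$ has no zeros,
$$\|P\psi+r^2\chi E\|\ge c\big(\|P\psi\|+\|r^2\chi\|\big).$$
Also $\int r^4\chi\psi=-\int(2+\kappa)r^4\psi^2$, whence $\|r^2\psi\|\le o(1)\|r^2\chi\|$. The errors in (3.3) can therefore be absorbed. So $\|r^2\mathcal D\psi\|$ controls $\|P\psi\|$, $\|r^2\chi\|$ and $\|r^2\psi\|$, and the lemma follows. $\square$

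Next we remove the excess $a^2$ to high order. Put $e(\theta)=\cos\theta\,e_1+\sin\theta\,e_2$ and $e'=\partial_\theta e$. Let $\mathcal F$ be the class of tensors on $\Omega\times S^1$ of the form $\omega^2\cdot(\text{moderate})$, with bounds uniform in any parameter $\varepsilon$. All their derivatives are $O(\omega)$.

**Lemma 3.2.** *For each $q$ there are trace-free symmetric fields $\eta_0,\dots,\eta_q\in\mathcal F$, with $\partial_\theta\eta_0=2ae$, such that the adapted metric*
$$g^\varepsilon=\bar g\,e^{\varepsilon\eta},\qquad \eta=\sum_{i\le q}\varepsilon^i\eta_i,\qquad\theta=t/\varepsilon,$$
*satisfies $R(g^\varepsilon)-K\in\varepsilon^{q+1}\mathcal F$.*

*Proof.* Treat $\theta$ as an independent variable. The trace-free shape operator of $g^\varepsilon$ is $S+\frac12\partial_\theta\eta+O(\varepsilon)$. By (2.1),
$$R(g^\varepsilon)-K=a^2-\langle S,\partial_\theta\eta\rangle-\tfrac14|\partial_\theta\eta|^2+\varepsilon\Psi .$$
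Here $\Psi$ is smooth in $\varepsilon$ and in the jets of $\eta$, vanishes for $\eta=0$, and has moderate coefficients independent of $\theta$.

Choose each $\eta_i$ with mean zero in $\theta$. The choice of $\eta_0$ cancels the term of order zero. At order $\varepsilon^i$ we must solve
$$\langle S+ae,\partial_\theta\eta_i\rangle=F_i,$$
where $F_i\in\mathcal F$ is a polynomial without constant term in the jets of $\eta_0,\dots,\eta_{i-1}$. Its linear part has mean zero. Hence its mean $\bar F_i$ lies in $\omega^2\mathcal F$, and $\bar F_i/a\in\mathcal F$. The formula
$$\partial_\theta\eta_i=(F_i-\bar F_i)\frac{S}{|S|^2}+\frac{\bar F_i}{a}\,e$$
solves the equation. Its right side has mean zero, so it defines $\eta_i\in\mathcal F$. Taylor's formula bounds the remainder. Since $\eta$ is flat, $g^\varepsilon$ extends by $\bar g$ to an adapted metric on $N$. $\square$

**Lemma 3.3.** *Let $\mathcal D_\varepsilon$ be the operator (3.1) of $g^\varepsilon$, and let $p$ be as in Lemma 3.1. For small $\varepsilon$,*
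$$\|r^p\psi\|\le C\|\mathcal D_\varepsilon\psi\|\qquad\text{for all }\psi\in C_c^\infty(\Omega),$$
*with $C$ independent of $\varepsilon$.*

*Proof.* Put $V=\varepsilon^{-1}\psi\,ae'$. By (3.1) and Lemma 3.2,
$$\mathcal D_\varepsilon\psi=\mathcal D\psi+\dot\psi\,ae+V+O(\omega)\big(\varepsilon[\psi]+|\psi|\big). \tag{3.4}$$

*Near the ends.* Since $e'\perp S$,
$$\int\langle\mathcal D\psi,V\rangle=\frac1\varepsilon\int\Big(q_2\cos\frac t\varepsilon-q_1\sin\frac t\varepsilon\Big)dt,\qquad q_i(t)=\int_M\psi\,\langle\nabla^2\psi-\psi\operatorname{Ric}+\psi\dot S,\ ae_i\rangle\,dv .$$
Integrating by parts in $t$ bounds this by $\int(|\dot q_1|+|\dot q_2|)\,dt$. In $\dot q_i$, move all spatial derivatives off $\dot\psi$. The bound becomes $C\int\omega[\psi]^2$. Since $\omega$ is flat, Lemma 3.1 absorbs this term and the other errors in (3.4), once $r_0$ is decreased independently of $\varepsilon$. Thus
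$$\|r^p\psi\|\le C\|\mathcal D_\varepsilon\psi\|\qquad\text{if }\operatorname{supp}\psi\subset\{r<r_0\}. \tag{3.5}$$

*Away from the ends.* Let $\psi$ be supported in $\{r>r_0/4\}$, where $a$ is bounded below. Put $U=(\nabla^2\psi)^0$, $Z=S+ae$ and
$$X^2=\|\nabla^2\psi\|^2+\|\dot\psi\|^2+\varepsilon^{-2}\|\psi\|^2 .$$
Then $\|\nabla\psi\|\le C\varepsilon^{1/2}X$. By (3.4), $\mathcal D_\varepsilon\psi$ differs from $U+\dot\psi Z+V$ by $O(\varepsilon X)$ in $L^2$. Since $\dot Z=\varepsilon^{-1}ae'+O(1)$, identity (3.2) and one more integration by parts give
$$2\int\langle U,\dot\psi Z\rangle=-\int\langle U,V\rangle+O(\varepsilon^{1/2}X^2).$$
As $Z\perp V$, it follows that
$$\|\mathcal D_\varepsilon\psi\|^2=\|U\|^2+\int\langle U,V\rangle+\|V\|^2+\|\dot\psi Z\|^2+O(\varepsilon^{1/2}X^2).$$
By Bochner's formula this is at least $cX^2$. Hence
$$\|\psi\|\le C\varepsilon\|\mathcal D_\varepsilon\psi\|\qquad\text{if }\operatorname{supp}\psi\subset\{r>r_0/4\}. \tag{3.6}$$

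*Patching.* For general $\psi$, let $X_1$ and $X_2$ be the norms of $r^p\psi$ on $\{r\le r_0/2\}$ and $\{r\ge r_0/2\}$. The commutator of $\mathcal D_\varepsilon$ with a cutoff in $t$ has order zero and is bounded uniformly in $\varepsilon$. Applying (3.5) and (3.6) to cutoffs of $\psi$ gives
$$X_1\le C(\|\mathcal D_\varepsilon\psi\|+X_2),\qquad X_2\le C\varepsilon(\|\mathcal D_\varepsilon\psi\|+X_1).$$
For small $\varepsilon$ the lemma follows. $\square$

**Proof of Theorem 1.2.** We seek $g=g^\varepsilon e^h$ with $h=\omega\mathcal D_\varepsilon\psi$. Let $Q$ and adjoints now refer to $g^\varepsilon$. The equation $R(g)=K$ becomes
$$T\psi+\mathcal N(\psi)=F_0, \tag{3.7}$$
where
$$T=\mathcal D_\varepsilon^*\mathcal D_\varepsilon,\qquad\mathcal N(\psi)=\omega^{-1}Q(\omega\mathcal D_\varepsilon\psi),\qquad F_0=\omega^{-1}\big(K-R(g^\varepsilon)\big).$$
Constants below may depend on the order $q$ in Lemma 3.2. The exponents $p_1,p_2$ do not, because the $i$-th derivatives of $\varepsilon\eta$ are $O(\varepsilon^{1-i}\omega)$ for every $q$.

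**Step 1: the linear equation.** By Lemma 3.3 and the Riesz representation theorem, there is a linear operator $G$ with $TGF=F$ in distributions and
$$\|r^pGF\|\le C\|r^{-p}F\| .$$

Give spatial derivatives order one and $\partial_t$ order two. Then $T$ has order four. With $S^\varepsilon$ the trace-free shape operator of $g^\varepsilon$, its principal symbol is
$$\big|-(\xi\otimes\xi)^0+i\tau S^\varepsilon\big|^2=\tfrac{m-1}{m}|\xi|^4+|S^\varepsilon|^2\tau^2,\qquad |S^\varepsilon|\ge\tfrac12|S|>0.$$
So $T$ is semi-elliptic, and in particular hypoelliptic [Hö, §§11.1, 13.4].

At any point, linear changes of the spatial and time coordinates turn the frozen principal part into
$$\Delta^2-\partial_t^2=(\Delta-\partial_t)(\Delta+\partial_t).$$
The distortion of these changes is bounded by a power of $(\varepsilon r)^{-1}$. So are the coefficients of $T$ and their first derivatives. Take a parabolic box whose radius is a small constant times a high power of $\varepsilon r$, and dilate it to unit size. Up to a constant factor, $T$ becomes an arbitrarily small perturbation of $\Delta^2-\partial_t^2$ in the parabolic Hölder norm $C^{1/2}$. The interior Schauder estimates for the forward and backward heat operators then give, on concentric boxes,
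$$\|\psi\|_{C^{4+1/2}}\le C\big(\|T\psi\|_{C^{1/2}}+\|\psi\|_{L^2}\big). \tag{3.8}$$
This estimate persists under further small $C^{1/2}$ perturbations of the coefficients.

In the original coordinates put
$$|u|_{i,s}=\sup_{t\in I}\ r(t)^s\,\|u\|_{C^{i+1/2}(M\times[t-r/2,\ t+r/2])}.$$
Combining (3.8) with the $L^2$ bound, first for smooth $F$ and then by approximation, we find $p_1$ such that
$$|GF|_{4,p_1}\le C\varepsilon^{-p_1}|F|_{0,-p_1}.$$

**Step 2: the nonlinear equation.** The term $\mathcal N(\psi)$ involves derivatives of $\psi$ of order at most four. Since $Q$ vanishes to second order, $\mathcal N$ carries a spare factor $\omega$, which absorbs every power of $r^{-1}$. So there is $p_2$ such that, on the ball $|\psi|_{4,p_1}\le\varepsilon^{p_2}$,
$$|\mathcal N(\psi)-\mathcal N(\psi')|_{0,-p_1}\le C\varepsilon^{-p_2}\big(|\psi|_{4,p_1}+|\psi'|_{4,p_1}\big)\,|\psi-\psi'|_{4,p_1}.$$
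Lemma 3.2 gives $|F_0|_{0,-p_1}\le C\varepsilon^q$. Choose $q>2(p_1+p_2)$ and then $\varepsilon$ small. The map $\psi\mapsto G(F_0-\mathcal N(\psi))$ is a contraction of the ball of radius $\varepsilon^{q/2}$. Its fixed point solves (3.7).

**Step 3: smoothness on $N$.** The coefficients of the linearization of $\mathcal N$ at $\psi$ have $C^{1/2}$ norm $O(\varepsilon^{q/2-C}\omega^{1/2})$, with exponent $C$ independent of $q$. If $q$ was chosen large enough, (3.8) therefore holds for the linearization of (3.7) as well.

Fix $\varepsilon$. Applying (3.8) to difference quotients shows that every first derivative of $\psi$ lies in $C^{4+1/2}$, with norm bounded by a power of $r^{-1}$. Each higher derivative solves the linearized equation, with a right side controlled by the preceding derivatives. By induction, $\psi$ is smooth and moderate.

Thus $h=\omega\mathcal D_\varepsilon\psi$ is flat, and it extends by zero to a smooth allowed field on $N$. The metric $g$ is adapted and $R(g)=K$ everywhere. Finally, $g\to\bar g$ uniformly as $\varepsilon\to0$. $\square$

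**Proof of Theorem 1.1.** By Theorem 1.2 it suffices to find an adapted metric with $R>K$. If an adapted psc metric exists, scale it down.

Now let $K$ be negative somewhere, and take an adapted metric from [QT]. For some $\delta>0$ we have $K<-\delta$ on a box $U\times I_0\subset M\times(0,\ell)$. Scale the metric up until $R>-\delta$. By Lemma 2.1 and (2.2), with $z=cr^2$ and $c$ large, we may also assume that $R>\max K$ near $C(f)$.

Let $y$ be a coordinate function on a chart of $M$. Let $\chi\ge0$ have compact support in the product of this chart with $(0,\ell)$. For $\zeta\in C_c^\infty(\mathbb R)$ put
$$h=\lambda^{-2}\chi\,\zeta(\lambda y)\,|dy|^{-4}(dy\otimes dy)^0.$$
Then
$$R(ge^h)=R(g)+\tfrac{m-1}{m}\,\chi\,\zeta''(\lambda y)+O(\lambda^{-1}).$$
We can make $\zeta''(0)$ arbitrarily large while keeping the negative part of $\zeta''$ arbitrarily small. So we can raise $R$ at will along a compact piece of $\{y=0\}\times(0,\ell)$, at arbitrarily small cost elsewhere.

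Do this for finitely many pieces covering the $(m-1)$-skeleton of a smooth triangulation of $M$. Afterwards we still have $R>-\delta$, and $\{R\le\max K\}\subset D\times I_1$. Here $D$ is a finite disjoint union of closed discs and $I_1\subset(0,\ell)$ is a compact interval.

An isotopy of $M$ moves $D$ into $U$, and a compactly supported diffeomorphism of $(0,\ell)$ moves $I_1$ into $I_0$. Together they give a diffeomorphism of $N$ which permutes the level sets and is the identity near $C(f)$. The pushed-forward metric is adapted and has $R>K$. $\square$

## 4. Positive scalar curvature

Metrics on manifolds with boundary are products near the boundary. A *torpedo* $g_{\rm tor}$ is a rotationally symmetric metric of non-negative curvature on a disc, with psc in dimension at least three. An *isotopy* is a path of psc metrics.

Call a compact $n$-manifold $W$ a *handlebody* if it is built from handles of index at most $n-3$. The Gromov–Lawson–Chernysh theorem [GL, EF] gives an isotopy class $\mathfrak g(W)$ on $\partial W$, as follows. A $0$-handle contributes a round sphere. At any other handle, one deforms the metric to $g_{S^{i-1}}+g_{\rm tor}$ on the attaching region and replaces this piece by $g_{\rm tor}+g_{S^{n-i-1}}$. We use two further results.

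**(R)** [EF, Theorem 1.1]. Restriction of psc metrics from a compact manifold to its boundary is a Serre fibration.

**(F)** [Fr, §1.2 and Theorem 3.6]. Let $n\ge7$. Then $\mathfrak g(W)$ is independent of the handle decomposition. Let $M^{n-1}$ be closed and simply connected. Use spin bordism if $M$ is spin, and oriented bordism otherwise. Every cobordism from a closed manifold $Y$ to $M$ is bordant, relative to its boundary, to one built on $Y$ from handles of index at most $n-3$. Handlebodies with boundary $M$ which are bordant relative to $M$ have the same class $\mathfrak g$.

We need to recognize $\mathfrak g$ for disc bundles.

**Lemma 4.1.** *Let $k\ge3$.*

1. *If $\xi$ is a Euclidean bundle of rank $k$ over a closed manifold $Z$, then $\mathfrak g(D(\xi))$ contains the connection metrics on $S(\xi)$ with small round fibres.*
2. *Let $W'=W\cup(Z\times D^k)$, glued along $\partial Z\times D^k$, where $W$ is a handlebody and $(Z,g_Z)$ is compact with psc. Suppose a metric in $\mathfrak g(W)$ equals $g_{\partial Z}+g_{\rm tor}$ on the attaching region. Replacing this piece by $g_Z+g_{S^{k-1}}$ gives a metric in $\mathfrak g(W')$.*

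*Proof.* In (1) put $W=\emptyset$, and in (2) let $\xi$ be trivial. We use (R) in the following way. Suppose two closed psc manifolds share a piece, and their remaining pieces are isotoped with equal boundary values. Then both isotopies extend over the shared piece by the same path. In (2) we may therefore change the torpedo and make it arbitrarily thin.

Build $Z$ from a collar $Z_0$ of $\partial Z$ by attaching handles, $Z_0\subset Z_1\subset\cdots$. Fix a concave function $\beta$, smooth on $(0,\infty)$, with $\beta(x)=\sqrt x$ near $0$ and $\beta=1$ on $[2,\infty)$. Let $d$ be the distance in $Z_s$ to the free boundary $\partial Z_s\setminus\partial Z$. Put
$$T(Z_s)=\{v\in\xi|_{Z_s}:\ |v|\le\delta\beta(d/\delta)\},$$
and let $\Sigma(Z_s)$ be the hypersurface where equality holds. Give it the metric induced by the connection metric with flat fibres.

After rescaling by $1/\delta$, this hypersurface converges locally to the product of a Euclidean space with $\{|v|=\beta(x)\}$. So it has psc for small $\delta$, uniformly over compact families of metrics and connections. In particular, its isotopy class does not depend on these choices away from $\partial Z$.

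We claim that $\Sigma(Z_s)$, completed by the rest of $\partial W$, represents $\mathfrak g(W\cup T(Z_s))$. For $s=0$ this is the hypothesis, and for the last $s$ it is the lemma. For the inductive step write
$$Z_{s+1}=Z'\cup(D^i\times D^c),\qquad Z_s=Z'\cup(S^{i-1}\times Q).$$
Here $Z'$ ends in $S^{i-1}\times(-1,0]\times D^c$, and $Q\subset[0,\infty)\times\mathbb R^c$ is a convex cap smoothly closing the cylinder $(-1,0]\times D^c$. On these pieces choose the trivial connection and product metrics. The factors are round on $S^{i-1}$, torpedo on $D^i$, and Euclidean otherwise.

Then $T(Z_{s+1})$ arises from $T(Z_s)$ by attaching the handle $D^i\times T(D^c)$. On the boundary, $S^{i-1}\times\Sigma(Q)$ is replaced by $D^i\times\Sigma(D^c)$. The set $T(Q)$ is convex, since $d$ and $\beta$ are concave and $\beta$ is non-decreasing. The second fundamental form of $\Sigma(Q)$ has rank at least $k-1\ge2$.

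Interpolate linearly between the gauge function of $T(Q)$ and that of a rotationally symmetric convex cap. The rank of the second fundamental form equals the rank of the Hessian of the gauge, so it stays at least two. This gives an isotopy from $\Sigma(Q)$ to a torpedo, cylindrical near the boundary. On the boundary it is an isotopy from $\Sigma(D^c)$ to a round sphere. By (R), it turns our replacement into the one defining $\mathfrak g$. $\square$

Call a splitting $X=X_-\cup_YX_+$ of a closed manifold into two handlebodies *balanced* if $\mathfrak g(X_-)=\mathfrak g(X_+)$.

**Lemma 4.2.** *Let $n\ge7$. Every closed simply connected spin $n$-manifold with psc is spin bordant to a manifold with a balanced splitting. Every closed oriented $n$-manifold is oriented bordant to one.*

*Proof.* A connection metric whose fibres are scaled by $\delta$ has scalar curvature
$$R_{\rm base}+\delta^{-2}R_{\rm fibre}-\delta^2|\mathcal A|^2, \tag{4.1}$$
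where $\mathcal A$ is O'Neill's tensor. For psc fibres and small $\delta$, its isotopy class is thus independent of the base metric and the connection.

*The spin case.* By Ebert and Wiemeler's refinement [EW] of Stolz's theorem [St], the manifold is bordant to an $\mathbb HP^2$-bundle with structure group $P(Sp(2)\times Sp(1))$. This group preserves the decomposition of $\mathbb HP^2$ into disc bundles over a point and over $\mathbb HP^1$. So the total space splits into disc bundles of ranks $8$ and $4$.

By Lemma 4.1(1), the two classes are represented by connection metrics with small fibres $S^7$. One fibre is round, and the other is a Berger sphere with shrunken $S^3$-fibres. These are joined by invariant psc Berger metrics, so the splitting is balanced.

*The oriented case, $n\ge9$.* By Führing [Fü, Theorem 1.1], the manifold is bordant to a $\mathbb CP^2$-bundle whose structure group acts isometrically. The base has dimension at least five. Split the base into the handles of index at most two and the duals of the other handles. On either side, every handle is $D^i\times D^k$ with $k\ge3$.

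Apply Lemma 4.1(2) over each handle in turn, with $Z=\mathbb CP^2\times D^i$. By induction, both classes contain the connection metrics with small Fubini–Study fibres. So they agree.

*The oriented case, $n=7,8$.* We have $\Omega_7^{SO}=0$, while $\Omega_8^{SO}$ is generated by $\mathbb CP^4$ and $\mathbb CP^2\times\mathbb CP^2$.

Split $\mathbb CP^4$ into disc bundles over $\mathbb CP^1$ and $\mathbb CP^2$. The common boundary carries the psc metrics $(S^3(\rho)\times S^5(\rho'))/S^1$. When either radius is small, this is a connection metric for the corresponding sphere bundle, with small and nearly round fibres. So the splitting is balanced.

For the second generator, let $P=\mathbb CP^2\setminus\mathring D^4$ be the Hopf disc bundle over $S^2$. Put
$$X_-=P\times P,\qquad X_+=(\mathbb CP^2\times D^4)\cup(D^4\times P).$$
A psc metric $g_P$ on $P$ induces a psc metric $\hat g_P$ on $\partial X_-=(P\times S^3)\cup(S^3\times P)$. If the boundary of $g_P$ is round, then $\hat g_P\in\mathfrak g(X_+)$, by Lemma 4.1(2) applied with $Z=\mathbb CP^2$ and then $Z=P$. By (R), the same holds if the boundary is merely isotopic to a round sphere.

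So we may take for $g_P$ a connection metric over the round $S^2$ with thin torpedo fibres, whose boundary is a Berger sphere. Then $\hat g_P$ is a connection metric over $S^2\times S^2$ with structure group $T^2$ and fibre
$$\big(S^3,\ ds^2+u(s)^2d\theta_1^2+v(s)^2d\theta_2^2\big).$$
Here $u,v$ are concave, $u$ is non-decreasing and $v$ is non-increasing. Interpolate $(u,v)$ linearly to the functions of a round sphere. The scalar curvature of the fibre,
$$-2\Big(\frac{u''}u+\frac{v''}v+\frac{u'v'}{uv}\Big),$$
stays non-negative. Since the base has psc, (4.1) and Lemma 4.1(1) give $\hat g_P\in\mathfrak g(X_-)$. $\square$

**Proof of Theorem 1.3.** The equivalence of (1) and (2) is the theorem of Gromov–Lawson and Stolz [GL, St], with Hitchin's obstruction [Hi]. Clearly (4) implies (3), and (3) implies (2). Assume (2). By Theorem 1.1, it is enough to find an adapted psc metric.

The Morse–Bott lemma writes $N=D_-\cup_M\overline{D_+}$. Here $D_\pm$ are disc bundles of rank at least three, foliated by the level sets, and the bar reverses the orientation or spin structure. The inclusion $M\to N$ is $2$-connected. So $M$ is simply connected, and it is spin exactly when $N$ is.

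By Lemma 4.2, $N$ is bordant to a balanced $X=X_-\cup_Y\overline{X_+}$. By (F), the cobordism $\overline{X_+}\sqcup D_+$ from $Y$ to $M$ is bordant to a cobordism $V$ with handles of index at most $n-3$. Since $X$ is balanced,
$$\mathfrak g(X_-\cup V)=\mathfrak g(X_+\cup V).$$
Relative to $M$ we have bordisms
$$X_+\cup V\sim D_+,\qquad X_-\cup V\sim X\sqcup D_+\sim N\sqcup D_+\sim D_- .$$
Thus (F) gives $\mathfrak g(D_-)=\mathfrak g(D_+)$.

Give $D_\pm$ connection metrics with thin torpedo fibres. They have psc, totally geodesic zero sections, and tubes of constant mean curvature. By Lemma 4.1(1), their boundary metrics are joined by a smooth isotopy $\gamma_s$, $0\le s\le1$, stationary near its ends.

As in [QT], we finish with Moser's theorem [Mo]. It gives diffeomorphisms $\varphi_s$ of $M$, stationary near the ends, such that the normalized volume measure of $\varphi_s^*\gamma_s$ is independent of $s$. For large $\Lambda$, the metric $\Lambda^2ds^2+\varphi_s^*\gamma_s$ has psc, and its slices have constant mean curvature. Push it forward by $(x,s)\mapsto(\varphi_s(x),s)$ and insert it between $D_-$ and $D_+$. The result is an adapted psc metric.

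For the last assertion, recall that a metric with $R\ge0$ and $R\not\equiv0$ is conformal to a psc metric. Any other $K\not\equiv0$ is negative somewhere and is covered by Theorem 1.1. $\square$

## 5. Applications and examples

**Proof of Corollary 1.1.** By Smale's theorem, $\Sigma$ has a Morse function with two critical points. Theorem 1.1 gives scalar curvature $-1$. For $n\ge7$ the second assertion follows from Theorem 1.3. For $n=5,6$ the sphere is standard, and a height function on a round sphere suffices. $\square$

**Example 5.1.** The invariant $\alpha(\Sigma^n)$ vanishes unless $n\equiv1,2\pmod 8$. In particular, on each of the $28$ oriented homotopy $7$-spheres, every Morse function with two critical points is isoparametric for a metric of any prescribed constant scalar curvature.

**Example 5.2.** An Eells–Kuiper projective plane of dimension $8$ or $16$ has a Morse–Bott function whose critical set is a point and a middle-dimensional sphere [QT, §3]. This function is isoparametric for a metric of scalar curvature $-1$. Scalar curvature $+1$ is possible exactly when the $\hat A$-genus vanishes.

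**Remark 5.1.** Some condition on $K$ is necessary at an isolated focal point $o$. The volume density in normal coordinates is radial there, so its cubic term $-\frac1{12}(\nabla_x\operatorname{Ric}_g)(x,x)$ vanishes. Taking a trace and using the Bianchi identity gives $dR(o)=0$. We do not claim that admissibility is the weakest possible condition.

Theorem 1.3 does not cover focal sets of codimension two, non-trivial fundamental groups, or dimensions below seven. In those cases Theorem 1.1 reduces the prescription of positive functions to the following question, which we leave open.

**Problem 5.1.** If $N$ carries a psc metric, must it carry an adapted one?
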